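\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dv}{div}

\title{Pseudo-Harmonic Heat Flow by Riemannian Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the Eells-Sampson and Hartman type theorems of Ren and Yang for pseudo-harmonic maps into compact manifolds of nonpositive sectional curvature. The heat flow is obtained as a limit of ordinary harmonic map flows, whose derivatives of all orders are bounded by one induction based on the maximum principle and integration by parts. No subelliptic regularity theory, Gaussian heat kernel estimate or Moser iteration is used.
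\end{abstract}

\section{Introduction}

Consider a smooth map $f$ from a closed pseudo-Hermitian manifold $(M^{2m+1}, HM, J_b, \theta)$ to a Riemannian manifold $(N,h)$. The restriction $d_H f$ of $df$ to the horizontal bundle $HM$ defines the horizontal energy
\begin{align*}
E_H(f) = \frac12 \int_M |d_H f|^2 \, \theta \wedge (d\theta)^m .
\end{align*}
Its critical points are the pseudo-harmonic maps of Barletta, Dragomir and Urakawa \cite{BDU}. They solve a system $\tau(f) = 0$ whose principal part is the sub-Laplacian $\Delta_H$, and the negative gradient flow of $E_H$ is the pseudo-harmonic heat flow
\begin{align}
\partial_t f = \tau(f), \qquad f(0) = \phi . \label{flow}
\end{align}

For a Riemannian domain and a compact target of nonpositive curvature, Eells and Sampson \cite{ES} used the heat flow to find a harmonic map in every homotopy class, and Hartman \cite{Har} proved convergence of the flow and a uniqueness theorem. In the subelliptic setting, Jost and Xu \cite{JX} solved the Dirichlet problem for maps into convex balls. Chang and Chang \cite{CC} obtained the Eells-Sampson theorem for \eqref{flow} when $\Delta_H$ commutes with the Reeb vector field. Ren and Yang \cite{RY} removed this condition and proved the analogues of Hartman's results. Dong \cite{Dong} then treated step-two sub-Riemannian manifolds and tense Riemannian foliations. Both \cite{RY} and \cite{Dong} construct the flow by iteration with the subelliptic heat kernel. They rely on the $L^p$ theory of Rothschild and Stein \cite{RS}, the volume estimates of Nagel, Stein and Wainger \cite{NSW}, and the kernel estimates of S\'anchez-Calle \cite{SC}.

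We prove the theorems of \cite{RY} without any of these tools. If $N$ is compact with nonpositive sectional curvature, then for every smooth $\phi$ the flow \eqref{flow} has a unique global solution, which converges in $C^\infty$ to a pseudo-harmonic map homotopic to $\phi$ (Theorems \ref{t-long} and \ref{t-main}). If the curvature is negative, this map is the only pseudo-harmonic map in its class unless its image is a point or a closed geodesic (Theorem \ref{t-unique}).

The idea is to add $\eps$ times the missing vertical derivative, which turns \eqref{flow} into an ordinary harmonic map flow, and to bound all derivatives independently of $\eps$ and $t$. A Bochner inequality and one integration by parts show that the $L^2$ norm of each derivative is controlled by the horizontal energy over a preceding time interval. This estimate is used twice. For the target $N$ it gives integral bounds. For the target $\mathbb{R}$ it gives the mean value inequality which makes those bounds pointwise. The iteration scheme, the separate regularity theory, the CR Bochner formulas, the Moser iteration and the differentiable dependence on initial data in \cite{RY} are then all unnecessary.

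The ingredients have well-known ancestors. Passing from the horizontal energy to the total energy, and then to a pointwise bound, is the strategy of \cite{RY,Dong} for first derivatives. Elliptic regularization with commutator estimates goes back to Kohn and Nirenberg \cite{KN} and to Oleinik \cite{OR}; see \cite{CaCi} for its use in sub-Riemannian geometry. The integration by parts is an elementary relative of Kohn's proof of H\"ormander's theorem \cite{Kohn}. The time weights are those used for kinetic equations by H\'erau \cite{Her}, and the $L^1$--$L^\infty$ duality is Nash's \cite{Nash}. The convexity arguments follow \cite{Har,SY,RY}.

Section \ref{s2} fixes notation and introduces the approximate flows; Section \ref{s3} proves the uniform estimates; Section \ref{s4} passes to the limit; Section \ref{s5} treats convergence and uniqueness. Section \ref{s6}, which is not needed for the rest, extends existence and convergence to bracket generating distributions of any step.

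\section{Pseudo-Hermitian Manifolds and Approximate Flows} \label{s2}

In this section we write the flow in terms of global vector fields and list the classical facts to be used. Background on pseudo-Hermitian geometry can be found in \cite{DT}. Treating components separately, we take $M$ and $N$ connected; neither has a boundary.

The Levi form $G_\theta = d\theta(\cdot, J_b \cdot)$ is a metric on $HM = \ker \theta$. Let $T$ be the Reeb vector field, extend $G_\theta$ by $G_\theta(T, \cdot) = 0$, and let $g_\theta = G_\theta + \theta \otimes \theta$ be the Webster metric. Integrals, $L^p$ norms and divergences refer to $\theta \wedge (d\theta)^m$, which is a constant multiple of the volume form of $g_\theta$.

Take finitely many local orthonormal frames of $HM$ and multiply them by cutoff functions whose squares add up to $1$. This gives global horizontal fields $X_1, \dots, X_r$ such that, with $X_0 = T$, every vector field $Y$ equals $\sum_a \la Y, X_a \ra X_a$. Here and below
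\begin{align*}
0 \le a, b, c \le r, \qquad 1 \le i, j \le r .
\end{align*}
In particular $[X_a, X_b] = \sum_c \mu_{ab}^c X_c$ with smooth coefficients. Since $d\theta$ is nondegenerate on $HM$, the functions $\omega_{ij} = \theta([X_i, X_j])$ have no common zero. The skew-symmetric coefficients $\beta_{ij} = \omega_{ij} / \sum \omega_{i'j'}^2$ satisfy $\theta(\sum \beta_{ij} [X_i, X_j]) = 1$, so there are smooth functions $\beta_i$ with
\begin{align}
T = \sum_{i,j} \beta_{ij} [X_i, X_j] + \sum_i \beta_i X_i . \label{bracket}
\end{align}

Let $f : M \to N$ be smooth, possibly depending on $t$, and let $\nabla$ be the pullback of the Levi-Civita connection of $N$. Put $D_a f = df(X_a)$, and $D_a V = \nabla_{X_a} V$ for sections $V$ of $f^* TN$. For a word $I = a_1 \cdots a_k$ of length $|I| = k$ write
\begin{align*}
f_I = D_I f = D_{a_1} \cdots D_{a_k} f .
\end{align*}
Thus $f_{aI} = D_a f_I$ and $|d_H f|^2 = \sum_i |f_i|^2$. The curvature tensor of $N$ is $R(Y,Z) = [\nabla_Y, \nabla_Z] - \nabla_{[Y,Z]}$, so nonpositive curvature means $\la R(Y,Z)Z, Y \ra \le 0$. For every word $J$,
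\begin{align}
f_{abJ} - f_{baJ} &= \sum_c \mu_{ab}^c f_{cJ} + R(f_a, f_b) f_J , \label{comm} \\
\nabla_t f_{bJ} &= D_b \nabla_t f_J + R(\partial_t f, f_b) f_J . \label{commt}
\end{align}
\emph{When $J$ is empty the curvature terms are absent}, and $\nabla_t f$ means $\partial_t f$; the two formulas then say that the connection of $N$ is torsion-free.

For $\eps \in [0,1]$ put $\lambda_0 = \eps$ and $\lambda_i = 1$, and define
\begin{align*}
E^\eps(f) = \frac12 \int_M \sum_a \lambda_a |f_a|^2, \qquad
\Delta_\eps = \sum_a \lambda_a \big( D_a D_a + (\dv X_a) D_a \big), \qquad
\tau_\eps(f) = \sum_a \lambda_a \big( f_{aa} + (\dv X_a) f_a \big).
\end{align*}
The operator $\Delta_\eps$ acts on functions and on sections of $f^*TN$. For a family of maps depending on $s$, integration by parts gives
\begin{align}
\frac{d}{ds} E^\eps(f) = \int_M \sum_a \lambda_a \la D_a \partial_s f, f_a \ra = - \int_M \la \partial_s f, \tau_\eps(f) \ra . \label{var}
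\end{align}
For $\eps = 0$ we recover $E_H$, the sub-Laplacian $\Delta_H$ and the tension field $\tau$, which is the negative $L^2$ gradient of $E_H$ (cf.\ \cite{BDU}). For $\eps > 0$, the functional $E^\eps$ is a constant multiple of the Dirichlet energy of the Riemannian metric $g_\eps = G_\theta + \eps^{-1} \theta \otimes \theta$. Hence $\Delta_\eps$ is the Laplacian of $g_\eps$, and
\begin{align}
\partial_t f = \tau_\eps(f) \label{eflow}
\end{align}
is the ordinary harmonic map flow on $(M, g_\eps)$.

At a maximum point of a function $w$ we have $X_a w = 0$ and $X_a X_a w \le 0$. So the weak maximum principle holds for every $\eps \in [0,1]$: if $w$ is continuous for $t \ge t_0$, and is smooth with $(\partial_t - \Delta_\eps) w \le 0$ for $t > t_0$, then $\max_M w$ is nonincreasing in $t$.

We quote three results from Riemannian geometry.
\begin{enumerate}
\item[(A)] On a closed Riemannian manifold, the harmonic map flow into a compact manifold with smooth initial map has a unique maximal smooth solution on some interval $[0, \delta)$, $\delta > 0$ (cf.\ \cite{ES}). The scalar heat equation is solved for all time by a symmetric semigroup.
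\item[(B)] The Sobolev space $W^{k,2}(M, g_\theta)$ embeds continuously in $C^0(M)$ when $k > \frac12 \dim M$.
\item[(C)] If $N$ is complete with nonpositive sectional curvature, then any two points of its universal cover $\tilde N$ are joined by a unique geodesic, which depends smoothly on them. The squared distance $\rho$ is smooth and convex on $\tilde N \times \tilde N$ (Cartan-Hadamard theorem; for convexity see \cite[II.2.2]{BH}).
\end{enumerate}

\section{Uniform Regularity} \label{s3}

In this section we bound the derivatives of solutions of \eqref{eflow}. Put
\begin{align*}
e_k = \sum_{1 \le |I| \le k} |f_I|^2, \qquad
q_k = \sum_i \sum_{0 \le |I| \le k} |f_{iI}|^2, \qquad
E_k(t) = \int_M e_k, \qquad Q_k(t) = \int_M q_k .
\end{align*}
Thus $e_1 = |df|^2$ and $q_0 = |d_H f|^2$. Our goal is the following estimate.

\begin{theorem} \label{t-est}
Let $N$ be compact with nonpositive sectional curvature, let $\eps \in (0,1]$, and let $f$ be a smooth solution of \eqref{eflow} on $M \times [0, \delta)$ with $f(0) = \phi$. Then for every $k \ge 1$,
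\begin{align*}
e_k \le C_k \quad \text{on } M \times [0, \delta),
\end{align*}
where $C_k$ depends only on $M$, $N$, $k$ and $\phi$, and not on $\eps$ or $\delta$. Moreover $e_1 \le C \max |d\phi|^2$ with $C$ independent of $\phi$. For $t \ge t_0 > 0$, one can take $C_k$ to depend only on $M$, $N$, $k$, $t_0$ and an upper bound for $\max |d\phi|$.
\end{theorem}

The next three lemmas share the following setting. The map $f$ is a smooth solution of \eqref{eflow} with $\eps \in (0,1]$, and the target is either as in Theorem \ref{t-est} or is the real line. An integer $k \ge 1$ is fixed, and we assume:
\begin{align}
\text{if } k \ge 2 \text{ and } N \ne \mathbb{R}, \text{ then } e_{k-1} \le \Lambda \text{ for a constant } \Lambda . \label{hyp}
\end{align}
We also fix a time step $\eta \in (0,1]$; only the last sentence of Theorem \ref{t-est} needs $\eta \ne 1$. The letter $C$ denotes constants depending only on $M$, $N$, $k$, $\eta$, and on $\Lambda$ when it occurs.

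\begin{lemma}[Bochner Inequality] \label{l-boch}
$(\partial_t - \Delta_\eps) e_k \le C e_k - q_k$.
\end{lemma}

\begin{proof}
Let $\cL_n$ stand for any linear combination of the $f_J$ with $1 \le |J| \le n$. Let $\cR_n$ stand for any linear combination of terms $(\nabla^l R)(f_{J_1}, \dots, f_{J_{l+3}})$, $l \ge 0$, with nonempty words of total length at most $n$. The coefficients are smooth functions on $M$, independent of $f$ and polynomial in $\eps$. Applying $D_a$ raises the index of $\cL_n$ or $\cR_n$ by one. Differentiating \eqref{comm} therefore gives a rule for interchanging two adjacent letters in a word of length $n$:
\begin{align}
f_{KabJ} - f_{KbaJ} = \sum_c \mu_{ab}^c f_{KcJ} + \cL_{n-2} + \cR_n . \label{swap}
\end{align}

Let $1 \le |I| = n \le k$. Since $\partial_t f = \tau_\eps(f) = \cL_2$, repeated use of \eqref{commt} yields
\begin{align*}
\nabla_t f_I = D_I \tau_\eps(f) + \cR_{n+2} = \sum_a \lambda_a \big( f_{Iaa} + (\dv X_a) f_{Ia} \big) + \cL_n + \cR_{n+2} .
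\end{align*}
Use \eqref{swap} to move the two letters $a$ of $f_{Iaa}$ to the front, one after the other. Each interchange consumes at most one of them, so \emph{every word of length $n+1$ produced by the sum in \eqref{swap} still contains the other $a$}. In these words, and in $f_{Ia}$, move that $a$ to the front as well, at the cost of $\cL_n + \cR_{n+1}$. The result is
\begin{align}
(\nabla_t - \Delta_\eps) f_I = \sum_a \lambda_a \sum_{|J| = n} \nu_{aIJ} f_{aJ} + \cL_n + \cR_{n+2} \label{evol}
\end{align}
with fixed smooth functions $\nu_{aIJ}$.

We claim that the curvature term in \eqref{evol} satisfies $\la \cR_{n+2}, f_I \ra \le C e_k$. It vanishes if $N = \mathbb{R}$. If $k = 1$ and $I = b$, then $\nabla_t f_b = D_b \tau_\eps(f)$. All interchanges other than $f_{baa} \to f_{aba}$ concern the last two letters of a word and produce no curvature. So the curvature term is exactly $\sum_a \lambda_a R(f_b, f_a) f_a$, and its product with $f_b$ is nonpositive. If $k \ge 2$, each term of $\cR_{n+2}$ has at least three arguments, of total length at most $k+2$. All of them have length at most $k$, and at most one has length $k$. Then \eqref{hyp} gives $|\cR_{n+2}| \le C \sqrt{e_k}$, and the claim follows.

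Put $p = \sum_a \sum_{1 \le |I| \le k} \lambda_a |f_{aI}|^2$. As $\lambda_a \le 1$, the first term on the right of \eqref{evol} has norm at most $C \sqrt{p}$. Hence
\begin{align*}
(\partial_t - \Delta_\eps) e_k = 2 \sum_{1 \le |I| \le k} \la (\nabla_t - \Delta_\eps) f_I, f_I \ra - 2p \le C \sqrt{p \, e_k} + C e_k - 2p \le C e_k - p .
\end{align*}
Finally, $q_k \le p + e_k$.
\end{proof}

The bracket relation \eqref{bracket} enters the estimates only through the next lemma.

\begin{lemma} \label{l-int}
$E_k \le C \sqrt{Q_{k-1} Q_k}$.
\end{lemma}

\begin{proof}
The words beginning with a horizontal letter contribute $Q_{k-1}$ to $E_k$. The others have the form $0J$ with $0 \le |J| \le k-1$. By \eqref{bracket} and \eqref{comm},
\begin{align*}
f_{0J} = 2 \sum_{i,j} \beta_{ij} D_i f_{jJ} + \sum_i \beta_i f_{iJ} - \sum_{i,j} \beta_{ij} R(f_i, f_j) f_J .
\end{align*}
The last sum is absent if $J$ is empty or $N = \mathbb{R}$, and otherwise has norm at most $C \sqrt{q_0}$ by \eqref{hyp}. So the last two sums have norm at most $C \sqrt{q_{k-1}}$. Take the inner product with $f_{0J}$ and integrate by parts in $D_i$:
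\begin{align*}
\int_M |f_{0J}|^2
&\le - 2 \sum_{i,j} \int_M \big\la f_{jJ}, \ \beta_{ij} f_{i0J} + \dv(\beta_{ij} X_i) f_{0J} \big\ra + C \sqrt{Q_{k-1} E_k} \\
&\le C \sqrt{Q_{k-1} Q_k} + C \sqrt{Q_{k-1} E_k} .
\end{align*}
Sum over $J$, and use $C \sqrt{Q_{k-1} E_k} \le \frac12 E_k + \frac12 C^2 Q_{k-1}$ and $Q_{k-1} \le Q_k$.
\end{proof}

Together the two lemmas control every derivative by the horizontal energy.

\begin{lemma} \label{l-smooth}
If $f$ is defined on $M \times [t, t+\eta]$, then $\displaystyle E_k(t+\eta) \le C \int_t^{t+\eta} Q_0(s) \, ds$.
\end{lemma}

\begin{proof}
We may take $t = 0$. Integrating Lemma \ref{l-boch} over $M$ gives $E_k' + Q_k \le C E_k$. For $0 \le s \le \eta$, Lemma \ref{l-int} then shows that
\begin{align*}
(s^{2k} E_k)' + s^{2k} Q_k \le C s^{2k-1} \sqrt{Q_{k-1} Q_k} \le \frac12 s^{2k} Q_k + C s^{2k-2} Q_{k-1} .
\end{align*}
With $A_k = \int_0^\eta s^{2k} Q_k \, ds$, this integrates to
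\begin{align*}
\eta^{2k} E_k(\eta) + \frac12 A_k \le C A_{k-1} .
\end{align*}
Assumption \eqref{hyp} for $k$ implies it for all smaller orders, so the same inequality gives $A_{k-1} \le C A_0$.
\end{proof}

The case $N = \mathbb{R}$ of Lemma \ref{l-smooth} is already a mean value inequality, uniform in $\eps$.

\begin{lemma} \label{l-mean}
Let $P_t$ be the heat semigroup of $\Delta_\eps$, $\eps \in (0,1]$. There is a constant $C$, depending only on $M$ and $\eta$, such that $\| P_{2\eta} v \|_{L^\infty} \le C \| v \|_{L^1}$ for all $v \in C^\infty(M)$.
\end{lemma}

\begin{proof}
The function $f = P_t v$ solves \eqref{eflow} with $N = \mathbb{R}$, and $\frac{d}{dt} \int_M f^2 \le -2 Q_0$. Hence
\begin{align*}
\| P_\eta v \|_{L^2}^2 + 2 \int_0^\eta Q_0 \, ds \le \| v \|_{L^2}^2 .
\end{align*}
Fix $k > \frac12 \dim M$. Since the $X_a$ span $TM$, Lemma \ref{l-smooth} and (B) give $\| P_\eta v \|_{L^\infty} \le C \| v \|_{L^2}$ for every smooth $v$. By symmetry,
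\begin{align*}
\| P_\eta v \|_{L^2}^2 = \int_M v \, P_\eta (P_\eta v) \le C \| v \|_{L^1} \| P_\eta v \|_{L^2} .
\end{align*}
Thus $\| P_{2\eta} v \|_{L^\infty} \le C \| P_\eta v \|_{L^2} \le C^2 \| v \|_{L^1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-est}]
By \eqref{var} the energy $E^\eps$ decreases along the flow, so $Q_0(t) \le 2 E^\eps(\phi) \le \int_M |d\phi|^2$.

We argue by induction on $k$. Assumption \eqref{hyp} is empty for $k = 1$, and for $k \ge 2$ it is the inductive hypothesis. By Lemma \ref{l-boch}, the function $e^{-Ct} e_k$ is a subsolution of the heat equation of $\Delta_\eps$. For $t \le 3\eta$ the maximum principle gives
\begin{align}
e_k(t) \le C \max_M e_k(0). \label{early}
\end{align}
For $t \ge 3\eta$ we apply the maximum principle, Lemma \ref{l-mean} and Lemma \ref{l-smooth}, in this order:
\begin{align}
e_k(t) \le C P_{2\eta} \big( e_k(t - 2\eta) \big) \le C E_k(t - 2\eta) \le C \int_{t-3\eta}^{t-2\eta} Q_0 \, ds \le C \int_M |d\phi|^2 . \label{late}
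\end{align}
This closes the induction.

For $k = 1$ no $\Lambda$ occurs, so \eqref{early} and \eqref{late} give $e_1 \le C \max |d\phi|^2$. The estimate \eqref{late} needs \eqref{hyp} only on $[t - 3\eta, t]$. So, by induction again, it bounds $e_k$ for $t \ge 3k\eta$ in terms of $\eta$ and $\max |d\phi|$. Choosing $\eta \le t_0/(3k)$ proves the last assertion.
\end{proof}

\section{Long-Time Existence} \label{s4}

In this section we let $\eps$ tend to zero.

\begin{theorem} \label{t-long}
Let $M$ be a closed pseudo-Hermitian manifold and $N$ a compact Riemannian manifold with nonpositive sectional curvature. For every $\phi \in C^\infty(M,N)$, the flow \eqref{flow} has a solution $f \in C^\infty(M \times [0, \infty), N)$. It satisfies the estimates of Theorem \ref{t-est}, and each of its derivatives is bounded on $M \times [0, \infty)$.
\end{theorem}

\begin{proof}
For $\eps \in (0,1]$, let $f^\eps$ be the maximal solution of \eqref{eflow} with initial map $\phi$ given by (A), defined on $[0, \delta_\eps)$. Fix a smooth embedding $\iota$ of $N$ in a Euclidean space. By the chain rule, $X_{a_1} \cdots X_{a_k} (\iota \circ f^\eps)$ is a sum of terms $(\nabla^l \iota)(f^\eps_{J_1}, \dots, f^\eps_{J_l})$ with words of total length $k$. The equation expresses time derivatives through spatial ones. So Theorem \ref{t-est} bounds each space-time derivative of $\iota \circ f^\eps$ on $M \times [0, \delta_\eps)$, independently of $\eps$.

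If $\delta_\eps$ were finite, $f^\eps$ would extend smoothly to $t = \delta_\eps$ and could be continued by (A). Hence $\delta_\eps = \infty$. By the Arzel\`a-Ascoli theorem, along some sequence $\eps \to 0$ the maps $f^\eps$ converge with all derivatives on compact subsets of $M \times [0, \infty)$. The limit $f$ obeys the same bounds. It solves \eqref{flow} because $\tau_\eps(f^\eps) - \tau(f^\eps) = O(\eps)$.
\end{proof}

\section{Convergence and Homotopy Classes} \label{s5}

In this section we derive the remaining assertions from convexity. The target $N$ is compact with nonpositive sectional curvature throughout.

Let $F$ be a homotopy between two maps $\phi, \psi : M \to N$. Lifting $F$ over a small ball of $M$ gives lifts $\tilde\phi, \tilde\psi$ to $\tilde N$, well defined up to a common deck transformation. Join $\tilde\phi(x)$ to $\tilde\psi(x)$ by the geodesic of (C) and project to $N$. This defines the \emph{geodesic homotopy} $\Phi : M \times [0,1] \to N$ of $F$, which is smooth if $\phi$ and $\psi$ are. The length $\ell_F(x)$ of $\Phi(x, \cdot)$ satisfies $\ell_F^2 = \rho(\tilde\phi, \tilde\psi)$. Put
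\begin{align*}
d(\phi, \psi) = \inf_F \max_M \ell_F .
\end{align*}
Then $d(\phi, \psi) \ge \max_M d_N(\phi, \psi)$. If this maximum is less than the injectivity radius of $N$, the shortest geodesics form a homotopy and equality holds.

\begin{lemma} \label{l-dist}
Let $f$ and $g$ be continuous on $M \times [t_0, t_*)$, and smooth solutions of the pseudo-harmonic heat equation for $t > t_0$. If $f(t_0)$ and $g(t_0)$ are homotopic, then $d(f(t), g(t))$ is nonincreasing in $t$.
\end{lemma}

\begin{proof}
Fix $t_1 \ge t_0$ and a homotopy from $f(t_1)$ to $g(t_1)$. Extending it along the two flows gives a homotopy from $f(t)$ to $g(t)$ for each $t \ge t_1$; let $\ell(x,t)$ be its length function. Locally $\ell^2 = \rho \circ u$, where $u = (\tilde f, \tilde g)$ solves $\partial_t u = \tau(u)$ as a map into $\tilde N \times \tilde N$. By the chain rule and (C),
\begin{align*}
(\partial_t - \Delta_H) \ell^2 = - \sum_i \nabla^2 \rho \, (u_i, u_i) \le 0 .
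\end{align*}
The maximum principle gives $d(f(t), g(t)) \le \max_M \ell(t) \le \max_M \ell(t_1)$. Now take the infimum over the homotopies at time $t_1$.
\end{proof}

\begin{theorem} \label{t-main}
Let $M$ be a closed pseudo-Hermitian manifold and $N$ a compact Riemannian manifold with nonpositive sectional curvature. For every $\phi \in C^\infty(M,N)$, the flow \eqref{flow} has exactly one solution $f$ in $C^0(M \times [0,\infty), N) \cap C^\infty(M \times (0, \infty), N)$. As $t \to \infty$, the maps $f(t)$ converge in $C^\infty(M,N)$ to a pseudo-harmonic map $f_\infty$ homotopic to $\phi$.
\end{theorem}

\begin{proof}
Existence is Theorem \ref{t-long}, and uniqueness follows from Lemma \ref{l-dist}. By \eqref{var},
\begin{align*}
\int_0^\infty \int_M |\tau(f)|^2 \, dt \le E_H(\phi),
\end{align*}
so $\| \tau(f(t_n)) \|_{L^2} \to 0$ for some sequence $t_n \to \infty$. All derivatives of $f$ are bounded, so after passing to a subsequence $f(t_n)$ converges in $C^\infty$ to a map $f_\infty$ with $\tau(f_\infty) = 0$. For large $n$ it is homotopic to $f(t_n)$, hence to $\phi$, and $d(f(t_n), f_\infty) \to 0$. Since $f_\infty$ is a stationary solution, Lemma \ref{l-dist} shows that $f(t) \to f_\infty$ uniformly as $t \to \infty$. The derivative bounds turn this into $C^\infty$ convergence.
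\end{proof}

It remains to describe the pseudo-harmonic maps in one homotopy class.

\begin{theorem} \label{t-min}
Every pseudo-harmonic map $\phi : M \to N$ minimizes $E_H$ in its homotopy class. A geodesic homotopy between two pseudo-harmonic maps consists of pseudo-harmonic maps, all with the same horizontal energy.
\end{theorem}

\begin{proof}
Let $\Phi$ be a geodesic homotopy from $\phi$ to a smooth map $\psi$, and put $W = \partial_s \Phi$, so that $\nabla_s W = 0$. Differentiating the first equality of \eqref{var} gives
\begin{align}
\frac{d^2}{ds^2} E_H(\Phi(s)) = \int_M \sum_i \Big( |D_i W|^2 - \la R(\Phi_i, W) W, \Phi_i \ra \Big) \ge 0 . \label{second}
\end{align}
The first derivative vanishes at $s = 0$, so $E_H(\psi) \ge E_H(\phi)$. If $\psi$ is pseudo-harmonic, it also vanishes at $s = 1$, and $E_H(\Phi(s))$ is constant. Each $\Phi(s)$ is then a minimizer, hence pseudo-harmonic.
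\end{proof}

\begin{theorem} \label{t-unique}
Let $M$ be a connected closed pseudo-Hermitian manifold and $N$ a compact Riemannian manifold with negative sectional curvature. If two distinct pseudo-harmonic maps $\phi, \psi : M \to N$ are homotopic, then $\phi(M)$ is a point or a closed geodesic. In particular, a pseudo-harmonic map of rank at least two at some point is unique in its homotopy class.
\end{theorem}

\begin{proof}
By Theorem \ref{t-min}, the integrand of \eqref{second} vanishes. Consider it at $s = 0$, where $W$ is a section of $\phi^* TN$. We have $D_i W = 0$, so $|W|$ is constant by \eqref{bracket}, and $W \ne 0$ because $\psi \ne \phi$. Negative curvature then forces $\phi_i = \alpha_i W$ with smooth functions $\alpha_i$. Consequently
\begin{align*}
\nabla_{[X_i, X_j]} W = - R(\phi_i, \phi_j) W = 0, \qquad d\phi([X_i, X_j]) = (X_i \alpha_j - X_j \alpha_i) W .
\end{align*}
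By \eqref{bracket} again, $\nabla W = 0$ and $d\phi = \alpha \otimes W$ for a $1$-form $\alpha$. Since the connection of $N$ is torsion-free, $\alpha$ is closed.

Pull everything back to the universal cover $\tilde M$ and write $\alpha = du$ with $u(x_0) = 0$. Let $\gamma$ be the geodesic of $N$ with $\gamma'(0) = W(x_0)$. Along any path $\xi$ starting at $x_0$, both $(\phi, W)$ and $(\gamma \circ u, \gamma' \circ u)$ solve the ordinary differential system $\dot y = \alpha(\dot\xi) w$, $\nabla_{\dot\xi} w = 0$, with the same initial value. Hence
\begin{align*}
\phi = \gamma \circ u, \qquad W = \gamma' \circ u, \qquad 0 = \tau(\phi) = (\Delta_H u) W .
\end{align*}
If $u$ descends to $M$, then $\int_M |d_H u|^2 = - \int_M u \Delta_H u = 0$. So $u$ is constant by \eqref{bracket}, and $\phi(M)$ is a point. Otherwise some deck transformation changes $u$ by a constant $L \ne 0$. Then $\gamma'(L) = \gamma'(0)$, so $\gamma$ is closed. Also $u(\tilde M) = \mathbb{R}$, so $\phi(M)$ is all of $\gamma$.
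\end{proof}

\section{Distributions of Higher Step} \label{s6}

In this section we observe that existence and convergence need only the bracket generating condition. In this generality long-time existence is due to Dong \cite{Dong}, who obtains convergence for step two and for tense Riemannian foliations.

\begin{theorem}
Let $(M,g)$ be a closed Riemannian manifold and $HM \subset TM$ a bracket generating subbundle. Then Theorems \ref{t-long} and \ref{t-main} hold for the negative gradient flow of $E_H(f) = \frac12 \int_M |d_H f|^2 \, dV_g$.
\end{theorem}

\begin{proof}
Replace $X_0$ by finitely many fields constructed from orthonormal frames of $HM^\perp$, each with weight $\lambda_a = \eps$, and take $g_\eps = g|_{HM} + \eps^{-1} g|_{HM^\perp}$. Only Lemmas \ref{l-int} and \ref{l-smooth} need changes.

Let $U = f_J$ with $|J| \le k-1$, reading $\nabla_Y U$ as $df(Y)$ if $J$ is empty. Put $S = E_k + Q_k$, and write $(\cdot, \cdot)$ and $\| \cdot \|$ for the $L^2$ product and norm. For fixed vector fields $Y, Z$, assumption \eqref{hyp} gives $\| [\nabla_Y, \nabla_Z] U \| \le C \sqrt S$, and clearly $\| D_i \nabla_Z U \| \le C \sqrt S$. Now take $Z = [X_i, Y]$. As in Lemma \ref{l-int}, $\nabla_Z U$ differs from $D_i \nabla_Y U - \nabla_Y D_i U$ by a term of pointwise norm at most $C \sqrt{q_0}$. Write $\approx$ for equality up to $C (\| \nabla_Y U \| + \sqrt{Q_{k-1}}) \sqrt S$. Integrating by parts and commuting,
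\begin{align*}
(D_i \nabla_Y U, \nabla_Z U) &\approx - (\nabla_Y U, D_i \nabla_Z U) \approx 0, \\
(\nabla_Y D_i U, \nabla_Z U) &\approx - (D_i U, \nabla_Z \nabla_Y U) \approx (D_i \nabla_Z U, \nabla_Y U) \approx 0 .
\end{align*}
Thus $\| \nabla_Z U \|^2 \le C (\| \nabla_Y U \| + \sqrt{Q_{k-1}}) \sqrt S$. By induction on $l$, every bracket $Z = [X_{i_1}, [X_{i_2}, \dots, X_{i_l}] \cdots ]$ satisfies $\| \nabla_Z U \|^2 \le C Q_{k-1}^{\sigma} S^{1-\sigma}$ with $\sigma = 2^{1-l}$, and hence with every smaller $\sigma > 0$. Finitely many such brackets span $TM$. So $E_k \le C Q_{k-1}^\sigma S^{1-\sigma}$ for a fixed $\sigma \in (0, \frac12]$, and Young's inequality gives
\begin{align*}
E_k \le C Q_{k-1}^{\sigma} Q_k^{1-\sigma} .
\end{align*}
This replaces Lemma \ref{l-int}. In Lemma \ref{l-smooth}, use the weight $s^{k/\sigma}$ instead of $s^{2k}$. The proof is then unchanged, because
\begin{align*}
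s^{k/\sigma - 1} Q_{k-1}^{\sigma} Q_k^{1-\sigma} = \big( s^{(k-1)/\sigma} Q_{k-1} \big)^{\sigma} \big( s^{k/\sigma} Q_k \big)^{1-\sigma} . \tag*{\qedhere}
\end{align*}
\end{proof}

\end{document}
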